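\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{note}[thm]{Note}
\newtheorem{rk}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
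\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Cone}{Cone}
\numberwithin{equation}{section}

\title[Open symplectic mapping tori via loops]{Distinguishing open symplectic mapping tori via loops in a ribbon graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\phi$ be a compactly supported exact symplectomorphism of a Weinstein domain $M$ that acts non-trivially on the wrapped Fukaya category. Kartal proved, under assumptions on $M$, that the open mapping torus $T_\phi$ and the product of $M$ with the punctured torus have inequivalent wrapped Fukaya categories. We give a short proof under weaker assumptions. A functor out of $\cW(T_\phi)$ amounts to two exact triangles glued along a theta graph, and Jordan decomposition shows that a functor with few self-extensions is carried by a loop in this graph. The theorem then follows from the topology of curves on the punctured torus.
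\end{abstract}
\maketitle
\tableofcontents
\parskip0.6em
\parindent0em

\section{Introduction}
\subsection{Statement of results}
A symplectic fibration with non-trivial monodromy may be diffeomorphic to a product, and it is then a delicate matter to tell the two apart. Seidel \cite{flux} did so for certain closed mapping tori, by means of a categorical version of flux. Kartal carried this method over to mapping tori over the punctured torus. In \cite{kartalalg} he distinguishes algebraic models of these spaces by studying families of bimodules over their formal deformations. In \cite{kartal} he identifies the models with wrapped Fukaya categories, using a twisted K\"unneth theorem and mirror symmetry for the punctured torus. In this paper, we reprove the resulting theorem without any of these tools.

We use the setting of \cite{kartal}. Thus $M$ is a Weinstein domain with $b_1(M)=b_2(M)=0$, graded by a trivialization of its canonical bundle, and $\phi$ is an exact symplectomorphism of $M$ equal to the identity near $\partial M$. Write $\wh M$ for the completion and $\wh T_0=(\R^2\setminus\Z^2)/\Z^2$ for the punctured torus, graded by its translation invariant framing. \textbf{The open symplectic mapping torus} is
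\begin{equation}\label{eq:torus}
\wh T_\phi=\big((\R^2\setminus\Z^2)\times\wh M\big)\big/\sim,\qquad (s,\theta,x)\sim(s,\theta+1,x)\sim(s+1,\theta,\phi(x)).
\end{equation}
It is a graded Liouville manifold. We denote the underlying domains by $T_0$ and $T_\phi$. Wrapped Fukaya categories are $\Z$-graded and defined over $\C$.

\begin{thm}\label{mainsymp}
Let $M$ satisfy Assumption \ref{assumption:symp}, and suppose that the auto-equivalence of $\cW(M)$ induced by $\phi$ is not isomorphic to the identity. Then $\cW(T_\phi)$ is not Morita equivalent to $\cW(T_0\times M')$ for any graded Weinstein domain $M'$. Hence, there is no graded exact symplectomorphism between $T_\phi$ and $T_0\times M$.
\end{thm}

\begin{assump}\label{assumption:symp}
The cohomological morphism spaces of $\cW(M)$ are finite dimensional in each degree, $SH^0(M)=\C$, and $SH^j(M)=0$ for $j<0$ and for $j=1$.
\end{assump}

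This contains \cite[Theorem 1.1]{kartal}, where $M'=M$ and one assumes in addition that $SH^2(M)=0$ and that the morphism spaces are bounded below.

\begin{exmp}
By \cite[Example 1.3]{kartal}, the theorem applies to a squared Dehn twist on the complement of a transverse hyperplane section in a smooth hypersurface of degree at least $9$ in $\C\mathbb P^7$. In this case $T_\phi$ is diffeomorphic to $T_0\times M$.
\end{exmp}

The proof has a geometric step and an algebraic step. Let $\cT$ be the triangulated envelope of the $A_2$-quiver $\ell_0\to\ell_1$, and let $\ell_2$ be the cone of the arrow. Given an $A_\infty$-category $\A$ with an auto-equivalence $\phi$, define $\cM(\A,\phi)$ to be the homotopy push-out of
\begin{equation}\label{eq:pushout}
\cT\otimes\A\xleftarrow{\ (\ell_0\otimes1,\ \ell_1\otimes 1,\ \ell_2\otimes 1)\ }\A\sqcup\A\sqcup\A\xrightarrow{\ (\ell_0\otimes1,\ \ell_1\otimes 1,\ \ell_2\otimes \phi)\ }\cT\otimes\A .
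\end{equation}
Cutting $\wh T_0$ into two triangles and applying the gluing formula of Ganatra, Pardon and Shende \cite{GPS2} gives:

\begin{prop}\label{prop:gluing}
$\cW(T_\phi)$ is Morita equivalent to $\cM(\cW(M),\phi)$.
\end{prop}

The idea of applying the gluing formula to $T_\phi$ is Kartal's, who sketches it for a different decomposition in \cite[Appendix A]{kartal}. The new part of this paper is the proof of the following:

\begin{thm}\label{mainalg}
Let $\A$ and $\B$ be homologically smooth. Assume that the cohomological morphism spaces of $\A$ are finite dimensional in each degree, that $HH^0(\A)=\C$, and that $HH^j(\A)=0$ for $j<0$ and for $j=1$. If $\cM(\A,\phi)$ is Morita equivalent to $\cM(\B,1)$, then $\phi$ is isomorphic to $1_\A$.
\end{thm}

\begin{rk}
Gluing two copies of $\cT$ along $\ell_0$ and $\ell_1$ produces the Kronecker quiver. Therefore $\cM(\A,\phi)$ is Morita equivalent to Kartal's category $M_\phi$, as presented in \cite[Appendix A]{kartal}, and Theorem \ref{mainalg} also recovers the main theorem of \cite{kartalalg}. Our proofs use no result from these two papers.
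\end{rk}

\subsection{Summary of the proof of Theorem \ref*{mainalg}}
We study functors from $\cM(\A,\phi)$ to $\Perf\A$. Such a functor is a pair of exact triangles of endofunctors, placed at the vertices of the theta graph $\Gamma\subset T_0$ and matched along its edges. Call it circle-like if its endomorphisms in degrees $\leq1$ are no larger than $H^*(S^1)$. We split the triangles into compatible summands, as finely as possible. The summands form a graph immersed in $\Gamma$, and its first cohomology injects into the degree one endomorphisms. This graph has no leaves, since an exact triangle cannot have just one non-zero term. For a circle-like functor it is therefore a loop.

In the untwisted case the loop is a non-separating simple curve, so every circle-like functor has a partner, carried by a curve meeting it once. In the twisted case there is an obvious circle-like functor on the vertical circle. If it has a partner, then the partner winds once horizontally, and its holonomy is an isomorphism between $\phi$ and the identity.

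Several ingredients have precedents. For categories glued along ribbon graphs see Dyckerhoff and Kapranov \cite{DK}, and for versions with coefficients see Christ \cite{christ} and Mamaev \cite{mamaev}. With coefficients in a field, the objects are classified by curves in Haiden, Katzarkov and Kontsevich \cite{HKK}. Spherical objects are classified by Burban and Kreussler \cite{BK} on the nodal cubic, and are related to simple curves on closed surfaces by Auroux and Smith \cite{AS}. Our splitting argument works with general coefficients. It is modeled on Ringel's theorem that exceptional modules are tree modules \cite{ringel} and on the iterated torus localization of Weist \cite{weist} (see also Franzen \cite{franzen}). Computing morphisms from common subpaths goes back to Crawley-Boevey \cite{CB} and Krause \cite{krause}.

\subsection{Outline}
Section \ref{sec:geometry} lists the facts about wrapped Fukaya categories that we take from the literature, and proves Proposition \ref{prop:gluing}. Section \ref{sec:loops} describes circle-like objects in terms of loops. Section \ref{sec:proof} proves Theorems \ref{mainalg} and \ref{mainsymp}.

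\begin{notation}
We replace $A_\infty$-categories by dg models when convenient. $\Perf$ denotes the split-closed triangulated envelope, and a Morita equivalence is a quasi-equivalence of these envelopes. We write $\hom$ for morphism complexes and $\Hom^j$, $\End^j$ for their cohomology. Isomorphisms and direct sums are taken in the degree zero cohomological category.
\end{notation}

\section{A sectorial decomposition of the mapping torus}\label{sec:geometry}
\subsection{Reminder of general properties}
Inclusions of Liouville sectors induce functors of wrapped Fukaya categories, and deformations induce quasi-equivalences compatible with these functors \cite{GPS1}. We also need the following.

\begin{enumerate}
\item[(W1)] \emph{Gluing} \cite[Theorems 1.28 and 1.35]{GPS2}. Suppose that a Liouville manifold $X$ is cut into sectors $X_+$ and $X_-$ along a hypersurface with neighborhood $T^*[0,1]\times F$. If $X_\pm$ and $F$ are Weinstein up to deformation, then $\cW(X)$ is Morita equivalent to the homotopy push-out of
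\[
\cW(X_+)\leftarrow\cW(T^*[0,1]\times F)\to\cW(X_-).
\]

\item[(W2)] \emph{K\"unneth formula} \cite[Theorems 1.5 and 1.13]{GPS2}. If $M$ is Weinstein and $\Sigma$ is a disc with boundary punctures, then the K\"unneth functor $\cW(\Sigma)\otimes\cW(M)\to\cW(\Sigma\times\wh M)$ is a Morita equivalence. With two punctures, $\cW(\Sigma)$ is Morita equivalent to $\C$. With three punctures it is Morita equivalent to $\cT$, and the arcs parallel to the sides, suitably ordered and graded, correspond to $\ell_0,\ell_1,\ell_2$ (see also \cite[Section 3]{HKK}).

\item[(W3)] \emph{Smoothness.} If $M$ is Weinstein, then $\cW(M)$ is homologically smooth and $HH^*(\cW(M))\cong SH^*(M)$. This is Ganatra \cite[Theorems 1.1 and 1.2]{ganatra}. His non-degeneracy hypothesis holds by Chantraine, Dimitroglou Rizell, Ghiggini and Golovko \cite{CDGG}.
\end{enumerate}

\begin{note}\label{note:natural}
We use (W2) together with its usual naturality, up to isomorphism of functors: under inclusions of $\Sigma$, under isomorphisms of $(\wh M,\lambda_M)$, and under deformations $\lambda_M+t\,d\kappa$ with $\kappa$ compactly supported. This is a property of the construction in \cite{GPS2}, which is not part of the quoted statements; it is used in the same way in \cite[Appendix A]{kartal}. The functor comes from the Floer theory of the products $\ell\times L$, followed by an exact isotopy that makes them cylindrical. Floer data for the first stage can be transported along isomorphisms and extended along inclusions, and they do not see a compactly supported change of $\lambda_M$. Such a change moves the cylindrical Lagrangians by exact isotopies, and continuation identifies the resulting functors.
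\end{note}

\subsection{Proof of Proposition \ref*{prop:gluing}}
Cut $\wh T_0$ along the straight arcs $\{\theta=0\}$, $\{\theta=s\}$ and $\{s=0\}$. We obtain the triangles
\begin{equation}
\Delta_+=\{0\leq s\leq\theta\leq1\},\qquad \Delta_-=\{0\leq\theta\leq s\leq 1\},
\end{equation}
with their corners removed. The involution $(s,\theta)\mapsto(1-s,1-\theta)$ exchanges them and preserves each arc in $\wh T_0$. Choose the Liouville form $\lambda_{T_0}$ to be invariant under the involution and to be the canonical form on disjoint strips $T^*[0,1]$ around the arcs. Other choices change $\wh T_\phi$ only by a deformation.

Let $\ell_2=\{s=0\}$. Name the other arcs $\ell_0,\ell_1$, and grade all three, so that they correspond to the objects with the same names under $\Perf\cW(\Delta_+)\simeq\cT$. The derivative of the involution is $-1$, which fixes every tangent line. Hence the involution is a graded symplectomorphism fixing each graded arc. It follows that the same graded arcs correspond to $\ell_0,\ell_1,\ell_2$ in $\Delta_-$ as well, with no additional shift.

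Write $\phi_*\lambda_M=\lambda_M+d\kappa$, with $\kappa$ supported in the interior of $M$. Let $\rho(s)$ be $0$ near $s=0$ and $1$ near $s=1$. On $\Delta_\pm\times\wh M$ consider
\begin{equation}
\lambda_t=\lambda_{T_0}+\lambda_M+t\,d(\rho\kappa),\qquad t\in[0,1].
\end{equation}
For $t=1$ these glue to the Liouville form of $\wh T_\phi$. Outside the compact set $\operatorname{supp}(d\rho)\times\operatorname{supp}(\kappa)$, the form $\lambda_t$ is locally the sum of $\lambda_{T_0}$ and a Liouville form on $\wh M$ that equals $\lambda_M$ outside $M$. Therefore $\lambda_t$ is a deformation of the Liouville sectors $\Delta_\pm\times\wh M$, and of their subsectors lying over the half-strips along the sides. At $t=0$ all of these are products, hence Weinstein. So (W1) applies, with $F$ the union of three copies of $\wh M$.

Deform to $t=0$ and apply (W2) and Note \ref{note:natural}. The push-out diagram becomes $\cT\otimes\cW(M)\leftarrow\cW(M)^{\sqcup3}\to\cT\otimes\cW(M)$. By \eqref{eq:torus}, the fibers are glued by the identity along $\ell_0$ and $\ell_1$, and by $\phi$ along $\ell_2$. Thus the functors are those of \eqref{eq:pushout}.\qed

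\section{Circle-like objects and loops}\label{sec:loops}
\subsection{Exact triangles on the theta graph}
Let $\Gamma\subset T_0$ be the graph dual to the triangulation. It has vertices $v_\pm\in\Delta_\pm$ and edges $e_i$ crossing $\ell_i$, where $i\in\Z/3$. Because of the involution, the edges have the same cyclic order at both vertices.

Throughout this section, $\cE$ is a split-closed triangulated $A_\infty$-category in which every $\Hom^j$ is finite dimensional, and $\sigma$ is an auto-equivalence of $\cE$. We regard an object $U$ of $\Fun(\cT,\cE)$, that is, an arrow of $\cE$, as an exact triangle $U_0\to U_1\to U_2\to U_0[1]$.

\begin{defn}
$\cF(\cE,\sigma)$ is the homotopy fiber product $\Fun(\cT,\cE)\times_{\cE^3}\Fun(\cT,\cE)$ with respect to the functors $U\mapsto(U_0,U_1,U_2)$ and $U\mapsto(U_0,U_1,\sigma U_2)$.
\end{defn}

We call these two functors restriction from $v_+$, resp.\ $v_-$, to the edges. Thus an object $K$ consists of triangles $K_{v_+},K_{v_-}$ and objects $K_{e_0},K_{e_1},K_{e_2}$ of $\cE$, identified with the restrictions of both triangles.

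Given $K$ and $K'$, the spaces $\Hom^j(K_x,K'_x)$, for $x$ a vertex or an edge, form a constructible sheaf $\cH^j(K,K')$ on $\Gamma$ with finite dimensional stalks. The complex $\hom(K,K')$ is the homotopy fiber of the difference of restrictions $\bigoplus_v\hom(K_v,K'_v)\to\bigoplus_e\hom(K_e,K'_e)$. Hence there are exact sequences
\begin{equation}\label{eq:mv}
0\to H^1(\Gamma;\cH^{j-1}(K,K'))\to\Hom^j(K,K')\to H^0(\Gamma;\cH^j(K,K'))\to0 .
\end{equation}

We need one computation at a vertex. If $U_{i-1}=0$, then for every triangle $U'$ restriction gives an isomorphism
\begin{equation}\label{eq:local}
\Hom^*(U,U')\xrightarrow{\ \cong\ }\Hom^*(U_i,U'_i).
\end{equation}
For $i=0$ this says that a morphism out of an identity arrow is determined by its first component. The other cases follow by rotating the triangles. If also $U'_{i-1}=0$, then restriction to the terms with index $i+1$ is an isomorphism too.

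\subsection{Splitting an object along a loop}
\begin{defn}
An object $K$ of $\cF(\cE,\sigma)$ is \textbf{circle-like} if $\End^j(K)=0$ for $j<0$, $\End^0(K)=\C$, and $\dim\End^1(K)\leq1$.
\end{defn}

\begin{defn}\label{defn:carried}
A \textbf{loop} is a locally injective map of graphs $c:C\to\Gamma$, where $C$ is an oriented cycle. We say that $K$ is \textbf{carried by} $c$ if there are decompositions $K_x=\bigoplus_{c(y)=x}K_y$ into non-zero summands with the following property. For a vertex $w$ of $C$ and an edge $e$ of $\Gamma$, the restriction of $K_w$ to $e$ is the summand $K_f$ if $C$ has an edge $f$ at $w$ lying over $e$, and is zero otherwise.
\end{defn}

\begin{lem}\label{lem:loop}
Every circle-like object is carried by a loop.
\end{lem}
\begin{proof}
Let $K$ be circle-like and let $R=\cH^0(K,K)$. This is a sheaf of finite dimensional algebras. By \eqref{eq:mv}, both $H^0(\Gamma;R)$ and $H^1(\Gamma;R)$ have dimension at most one.

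Consider the subsheaves $S\subset R$ of commutative semisimple unital subalgebras for which all restrictions $S_v\to S_e$ are surjective. The scalars form one. Choose $S$ with the largest total dimension of stalks. Each $S_x$ is a product of copies of $\C$, and each $S_v\to S_e$ is a projection onto some of the factors. Hence the primitive idempotents of the stalks are the vertices and edges of a finite graph $C$, with a locally injective map to $\Gamma$, and $H^*(\Gamma;S)=H^*(C;\C)$. The idempotents decompose $K$ in the manner of Definition \ref{defn:carried}. We have to show that $C$ is a cycle.

We claim that $H^1(\Gamma;S)\to H^1(\Gamma;R)$ is injective. Let $s_e\in S_e$ represent a class in the kernel, so that there are $h_\pm\in R_{v_\pm}$ with
\begin{equation}\label{eq:coboundary}
h_+|_e-h_-|_e=s_e\qquad\text{for every edge }e.
\end{equation}
On $R_x$ consider the operation $h\mapsto\sum_\epsilon\epsilon h\epsilon$, where $\epsilon$ runs over the primitive idempotents of $S_x$. It commutes with restriction and fixes $s_e$. So we may assume that $h_\pm$ commutes with $S_{v_\pm}$, and hence that $h_\pm|_e$ commutes with $S_e$. Now replace $h_\pm$ by its semisimple part, which is a polynomial in $h_\pm$. This preserves \eqref{eq:coboundary}, because algebra homomorphisms respect Jordan decomposition, and $s_e$ is semisimple and commutes with $h_-|_e$. The algebras $S_{v_\pm}[h_\pm]$ are now commutative and semisimple, and by \eqref{eq:coboundary} they have the same image in each $R_e$. Maximality gives $h_\pm\in S_{v_\pm}$, which proves the claim.

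Thus $C$ is connected and $b_1(C)\leq1$, so it has no more edges than vertices. It is non-empty since $K\neq0$. Every vertex has valence at least two, since a non-zero exact triangle has at least two non-zero terms. Therefore every valence is two, and $C$ is a cycle.
\end{proof}

To a loop $c$ we attach two integers. Let $n(c)$ be the number of times it runs through $e_2$ from $v_+$ to $v_-$, minus the number of times it does so in the other direction. Let $m(c)$ be the number of turns from $e_2$ to $e_0$, minus the number of turns from $e_0$ to $e_2$.

Suppose that $K$ is carried by $c$. Each triangle $U=K_w$ has one zero term, so it provides an isomorphism $U_0\cong U_1$, $U_1\cong U_2$ or $U_2\cong U_0[1]$. Fix an edge $f$ of $C$ and put $E=K_f$. Composing these isomorphisms along $C$ shows that the summand on any other edge is isomorphic to some $\sigma^kE[j]$. Going all the way around gives \textbf{the holonomy}
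\begin{equation}\label{eq:holonomy}
\mu:E\xrightarrow{\ \cong\ }\sigma^{n(c)}E\,[m(c)].
\end{equation}

\subsection{Crossings and simple loops}
Since $T_0$ retracts onto $\Gamma$, loops correspond to non-trivial free homotopy classes in $T_0$. Call a loop simple if its class contains an embedded curve. Such a curve is either non-separating, in which case it is isotopic to a straight closed curve, or parallel to the boundary (see Farb and Margalit \cite[Chapters 1 and 2]{FM}). The boundary loop is $e_0e_1e_2e_0e_1e_2$ up to orientation, so it has $n=0$ and $m=\pm2$.

\begin{lem}\label{lem:maslov}
If $c$ is simple and non-separating, then $m(c)=0$.
\end{lem}
\begin{proof}
A straight curve crosses each $\ell_i$ in only one direction. So $c$ runs through each $e_i$ in only one direction, say $N_i$ times. At each of $v_+$ and $v_-$ it makes $(N_0+N_2-N_1)/2$ turns between $e_2$ and $e_0$. These all go from $e_2$ to $e_0$ at one vertex, and all go from $e_0$ to $e_2$ at the other.
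\end{proof}

Let $c:C\to\Gamma$ and $c':C'\to\Gamma$ be loops. As $\Gamma$ is trivalent, every vertex of $C\times_\Gamma C'$ has valence one or two. So its components are circles and intervals, the intervals being the maximal common subpaths. At an end of an interval with last edge over $e_i$, one loop continues along $e_{i+1}$ and the other along $e_{i-1}$. Call the interval a \textbf{crossing} if the same loop takes the first option at both ends. This says exactly that $c$ arrives on one side of $c'$ and leaves on the other.

Recall the standard geometric meaning of these components (see Cohen and Lustig \cite{CL} and \cite[Section 1.2]{FM}). They correspond to intersecting pairs of lifts of $c$ and $c'$ to the planar tree covering $\Gamma$, up to deck transformations. Circles are the pairs with the same image, and crossings are the pairs whose endpoints at infinity are linked. So crossings correspond to the transverse intersections of the geodesic representatives, for a hyperbolic metric on $T_0$ with geodesic boundary. In particular:
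\begin{enumerate}
\item[(C1)] A loop that has no crossing with itself is a multiple of a simple loop.
\item[(C2)] If $c$ is simple, then $C\times_\Gamma C$ contains no crossing, and its only circle is the diagonal.
\item[(C3)] If $c$ and $c'$ represent embedded curves meeting transversely at one point, then $C\times_\Gamma C'$ contains one crossing and no circle.
\end{enumerate}

Now let $K$ and $K'$ be carried by $c$ and $c'$. Then $\cH^*(K,K')$ is the push-forward of the sheaf on $C\times_\Gamma C'$ whose stalk at $(y,y')$ is $\Hom^*(K_y,K'_{y'})$. By \eqref{eq:mv}, the graded vector space $\Hom^*(K,K')$ is a direct sum of contributions from the components.

\begin{lem}\label{lem:crossing}
Let $Z$ be a component of $C\times_\Gamma C'$, let $(f,f')$ be an edge of $Z$, and let $Y=\Hom^*(K_f,K'_{f'})$.
\begin{enumerate}
\item A circle contributes the cohomology of a local system with fiber $Y$.
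\item A crossing contributes $Y$ if $c$ is the loop that continues along $e_{i+1}$ at its ends, and $Y[-1]$ if $c'$ is.
\item Any other interval contributes zero.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:local}, the sheaf is locally constant away from the ends of $Z$. At an end, its stalk maps isomorphically to the adjacent stalk if $c$ continues along $e_{i+1}$, and vanishes otherwise. So an interval contributes the compactly supported cohomology, with coefficients in $Y$, of a closed, an open or a half-open interval.
\end{proof}

\begin{lem}\label{lem:simple}
Let $K$ be circle-like and carried by $c$. Suppose that $\sigma K_f$ is isomorphic to a shift of $K_f$ for some edge $f$ of $C$. Then $c$ is a multiple of a simple loop.
\end{lem}
\begin{proof}
The summands on the edges of $C$ are all isomorphic up to shift. Suppose that $C\times_\Gamma C$ contains a crossing, with an edge $(g,g')$. Then $\Hom^j(K_g,K_{g'})$ and $\Hom^{-j}(K_{g'},K_g)$ are both non-zero for some $j$. Exchanging the two factors gives a crossing through $(g',g)$, which is of the opposite kind in Lemma \ref{lem:crossing}(2). So the two crossings contribute non-zero classes to $\End^*(K)$ whose degrees add up to $1$. One of these degrees is at most $0$. The diagonal already contributes the identity, so $K$ is not circle-like. Hence there is no crossing, and (C1) applies.
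\end{proof}

\subsection{The untwisted case}
Let $c$ be simple and non-separating. Since $m(c)=0$, there is an object of $\cF(\Perf\C,1)$ carried by $c$, with summand $\C$ on a given edge and with any given holonomy in $\C^*$. We call these objects and their shifts \textbf{curve objects}. By Lemma \ref{lem:crossing}, (C2) and (C3), curve objects $a$ and $b$ satisfy
\begin{equation}\label{eq:curves}
\End^*(a)\cong\C\oplus\C[-1],\qquad \dim\Hom^*(a,b)=1\ \text{ if their curves meet once}.
\end{equation}
An object $E$ of $\cE$ defines an exact functor $E\otimes-:\Perf\C\to\cE$, and hence a functor $\cF(\Perf\C,1)\to\cF(\cE,1)$. The morphism complexes of $\cF(\cE,1)$ are finite iterated cones of those of $\cE$. Therefore
\begin{equation}\label{eq:kunneth}
\Hom^*(E\otimes a,E'\otimes b)\cong\Hom^*(E,E')\otimes\Hom^*(a,b),
\end{equation}
naturally in $E$ and $E'$.

\begin{prop}\label{prop:untwisted}
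Every circle-like object of $\cF(\cE,1)$ is isomorphic to $E\otimes a$, for an object $E$ of $\cE$ and a curve object $a$.
\end{prop}
\begin{proof}
Let $K$ be circle-like. By Lemmas \ref{lem:loop} and \ref{lem:simple}, it is carried by a multiple of a simple loop $c:C\to\Gamma$. After grouping the summands, it is carried by $c$ itself. Let $E=K_f$, and let $\mu\in\End^m(E)$ be the holonomy, where $m=m(c)\in\{0,\pm2\}$.

The local system on the diagonal of $C\times_\Gamma C$ has fiber $\End^*(E)$, and its monodromy is conjugation by $\mu$. There is no Koszul sign, as $m$ is even. So $\mu$ and $\mu^{-1}$ extend to non-zero global sections of $\cH^{m}(K,K)$ and $\cH^{-m}(K,K)$. By \eqref{eq:mv} and the definition of circle-like, $m=0$ and $\mu$ is a scalar. In particular $c$ is non-separating.

Let $a$ be the curve object on $c$ with $a_f=\C$ and holonomy $\mu$. By \eqref{eq:local}, the identification $K_f=(E\otimes a)_f$ extends along $C$ one vertex at a time. It closes up because the holonomies agree. By \eqref{eq:mv} it lifts to a morphism $K\to E\otimes a$, which is invertible since it is so at both vertices.
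\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}
\subsection{Functors out of the mapping torus category}
Let $\A$, $\B$ and $\phi$ be as in Theorem \ref{mainalg}, and put
\begin{equation}
\cD=\Perf\A,\quad \cE=\Fun(\A,\cD)\simeq\Fun(\cD,\cD),\quad \cE'=\Fun(\B,\cD),\quad \sigma(X)=X\circ\phi .
\end{equation}
Let $I$ be the identity functor, viewed as an object of $\cE$. Then $\End^*(I)=HH^*(\A)$.

Section \ref{sec:loops} applies to both $\cE$ and $\cE'$. Indeed, the morphism complex between functors $X$ and $X'$ is the complex of bimodule maps from the diagonal to $\hom_\cD(X-,X'-)$. By smoothness, it is a summand of a finite iterated cone of shifted morphism complexes of $\cD$. So its cohomology is finite dimensional in each degree. It also follows that $H^0(\cE)$ has the Krull--Schmidt property.

Applying $\Fun(-,\cD)$ to \eqref{eq:pushout} gives
\begin{equation}
\Fun(\cM(\A,\phi),\cD)\simeq\cF(\cE,\sigma),\qquad \Fun(\cM(\B,1),\cD)\simeq\cF(\cE',1).
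\end{equation}
An object $X$ of $\cE$ acts on both categories by post-composition, written $K\mapsto XK$. Pre-composition with the given Morita equivalence is a quasi-equivalence
\begin{equation}
\Psi:\cF(\cE,\sigma)\to\cF(\cE',1),\qquad\text{with }\Psi(XK)\cong X\Psi(K)\text{ naturally in }X.
\end{equation}

Let $G$ be the object of $\cF(\cE,\sigma)$ whose two triangles are both $I\xrightarrow{1}I\to0$, glued by identities. For an arbitrary $K$, let $x_\pm:K_{e_0}\to K_{e_1}$ be the first map of $K_{v_\pm}$, and define
\begin{equation}
Q(K)=\Cone(x_+-x_-)[-1].
\end{equation}
By \eqref{eq:local}, $\hom(XG,K)$ is the homotopy fiber of the map
\begin{equation}
\begin{gathered}
\hom(X,K_{e_0})^{\oplus2}\to\hom(X,K_{e_0})\oplus\hom(X,K_{e_1}),\\
(g_+,g_-)\mapsto(g_+-g_-,\ x_+g_+-x_-g_-).
\end{gathered}
\end{equation}
Cancelling one copy of $\hom(X,K_{e_0})$, we obtain
\begin{equation}\label{eq:represent}
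\Hom^*(XG,K)\cong\Hom^*(X,Q(K)),
\end{equation}
naturally in $X$. Since $Q(G)=I\oplus I[-1]$, we have $\End^j(G)\cong HH^j(\A)\oplus HH^{j-1}(\A)$. Thus $G$ is circle-like.

\subsection{Proof of Theorem \ref*{mainalg}}
We first construct a partner for $G$. By Proposition \ref{prop:untwisted}, $\Psi(G)\cong E\otimes a$ for a curve object $a$. Choose a curve object $b$ whose curve meets that of $a$ once, shifted so that $\Hom^*(a,b)$ lies in degree $0$. Let $P=\Psi^{-1}(E\otimes b)$. By \eqref{eq:curves} and \eqref{eq:kunneth}, $\End^*(P)\cong\End^*(G)$ as graded vector spaces, so $P$ is circle-like. The same formulas and \eqref{eq:represent} give
\begin{equation}
\begin{aligned}
\Hom^*(X,Q(P))&\cong\Hom^*(XE\otimes a,E\otimes b)\cong\Hom^*(XE,E),\\
\Hom^*(X,Q(G))&\cong\Hom^*(XE\otimes a,E\otimes a)\cong\Hom^*(XE,E)\otimes(\C\oplus\C[-1]),
\end{aligned}
\end{equation}
naturally in $X$. By the Yoneda lemma in $H^0(\cE)$,
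\begin{equation}
Q(P)\oplus Q(P)[-1]\cong Q(G)=I\oplus I[-1].
\end{equation}
The object $I$ is indecomposable because $HH^0(\A)=\C$. By Krull--Schmidt,
\begin{equation}\label{eq:qp}
Q(P)\text{ is indecomposable and isomorphic to a shift of }I.
\end{equation}

By Lemma \ref{lem:loop}, $P$ is carried by a loop $c:C\to\Gamma$. We now compute $Q(P)$ from this loop.

Suppose that $c$ avoids $e_2$. Then $x_+$ and $x_-$ are isomorphisms, and the pair $(x_-^{-1}x_+,\,x_+x_-^{-1})$ defines a global section of $\cH^0(P,P)$. By \eqref{eq:mv} this section is a scalar. So $x_+-x_-$ is invertible or zero, and $Q(P)$ is $0$ or $P_{e_0}\oplus P_{e_0}[-1]$. Both contradict \eqref{eq:qp}.

Hence $c$ runs through $e_2$. Deleting the open edges over $e_2$ cuts $C$ into segments, and $x_+-x_-$ is a direct sum over these segments. The edges $f_1,\dots,f_r$ of a segment lie alternately over $e_0$ and $e_1$. The component of $x_+-x_-$ between $P_{f_i}$ and $P_{f_j}$ is an isomorphism if $|i-j|=1$ and is zero otherwise. In the cone we can therefore cancel $f_1$ against $f_2$, then $f_3$ against $f_4$, and so on. The segment contributes zero to $Q(P)$ if $r$ is even, and a shift of $P_{f_r}$ if $r$ is odd. By \eqref{eq:qp}, there is exactly one odd segment, and it has an edge $f$ for which $P_f$ is a shift of $I$.

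An even segment starts and ends over the same vertex of $\Gamma$, while the odd one joins the two vertices. Since $c$ is closed, $n(c)=\pm1$. The holonomy \eqref{eq:holonomy} at $f$ now gives
\begin{equation}\label{eq:final}
I\cong\phi^{\pm1}[m(c)].
\end{equation}
In particular $\sigma P_f$ is a shift of $P_f$. By Lemma \ref{lem:simple}, $c$ is a multiple of a simple loop. As $n(c)=\pm1$, it is itself simple and non-separating. Lemma \ref{lem:maslov} gives $m(c)=0$, and \eqref{eq:final} shows that $\phi$ is isomorphic to the identity.\qed

\subsection{Proof of Theorem \ref*{mainsymp}}
Let $\A=\cW(M)$ and $\B=\cW(M')$. They satisfy the hypotheses of Theorem \ref{mainalg}, by (W3) and Assumption \ref{assumption:symp}. Apply Proposition \ref{prop:gluing} to $(M,\phi)$ and to $(M',1_{M'})$; its proof does not use the condition on Betti numbers. A Morita equivalence between $\cW(T_\phi)$ and $\cW(T_0\times M')$ would then give one between $\cM(\A,\phi)$ and $\cM(\B,1)$. By Theorem \ref{mainalg}, $\phi$ would act trivially on $\cW(M)$, contrary to hypothesis. The last assertion follows because a graded exact symplectomorphism of Liouville domains induces a quasi-equivalence of wrapped Fukaya categories.\qed

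\end{document}
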